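\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\let\eps\varepsilon
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\chicr{\chi_{\mathrm{cr}}}

\begin{document}

\title{A bandwidth theorem for the critical chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the minimum degree that forces a given spanning subgraph $H$ of bounded degree and sublinear bandwidth. We prove a common generalisation of the bandwidth theorem and the asymptotic tiling theorems of Koml\'os and of K\"uhn and Osthus for non-bipartite graphs, and we characterise the non-bipartite $H$ for which the bandwidth theorem is tight. As applications we determine the asymptotic threshold of every connected cubic graph of sublinear bandwidth, and of a large class of cycles of copies of a fixed graph, a problem raised by Hahn-Klimroth, Parczyk and Person.
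\end{abstract}

\maketitle

\section{Introduction}

How large must the minimum degree of an $n$-vertex graph be in order to force a given $n$-vertex subgraph $H$? We write $\theta(H)$ for the smallest value that suffices. Dirac~\cite{dirac} determined it for cycles, and Hajnal and Szemer\'edi~\cite{HS} for clique factors. The bandwidth theorem of B\"ottcher, Schacht and Taraz~\cite{BST} states that $\theta(H)\le(1-\frac1r+o(1))n$ for every $r$-colourable $H$ with bounded degree and bandwidth $o(n)$. Here $H$ has \emph{bandwidth} at most $b$ if its vertices can be ordered so that adjacent vertices are at most $b$ apart. If $\chi(H)=r$, this places $\theta(H)/n$ asymptotically between $1-\frac1{r-1}$ and $1-\frac1r$, but does not say where.

For graphs with small components much more is known. Let $\sigma(H)$ be the smallest size of a colour class in an $r$-colouring of $H$, where $r=\chi(H)$, and let $\chicr(H)=(r-1)n/(n-\sigma(H))$ be the \emph{critical chromatic number}. A complete $r$-partite graph with one class of size $\sigma(H)-1$ shows that
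\begin{equation}\label{eq:lower}
\theta(H)\ge n-\frac{n-\sigma(H)}{r-1}=\Big(1-\frac1{\chicr(H)}\Big)n .
\end{equation}
Koml\'os~\cite{Kom} proved that $\chicr$ governs almost perfect tilings with a fixed graph. K\"uhn and Osthus~\cite{KO} proved that perfect tilings are governed, up to an additive constant, by $\chicr$ or by $\chi$, depending on a divisibility condition. Hurley, Joos and Lang~\cite{HJL} obtained asymptotic extensions to graphs with components of different and growing orders. These results do not apply to connected graphs.

The starting point of this paper is a problem of Hahn-Klimroth, Parczyk and Person~\cite{HPP}. They asked for the threshold of the graphs formed by gluing copies of a small graph cyclically along vertices or edges, and suggested that it can depend on $\chi$ or on $\chicr$, as it does for tilings. We approach this through general graphs of small bandwidth.

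All colourings are proper, and colour classes may be empty. For colours $i\ne j$, an \emph{$\{i,j\}$-chain} (a Kempe chain) is a component, possibly a single vertex, of the subgraph induced by these two colours. Its \emph{imbalance} is the absolute difference between its numbers of vertices of the two colours. We call an $r$-colouring of an $n$-vertex graph
\begin{itemize}
\item \emph{$b$-narrow} if the vertices can be ordered so that any two that are adjacent, or lie in a common $\{i,r\}$-chain for some $i<r$, are at most $b$ apart;
\item \emph{$\gamma$-coprime} if the integers that occur as the imbalance of at least $\gamma n$ chains have greatest common divisor $1$.
\end{itemize}

\begin{theorem}\label{thm:main}
For all $r\ge3$, $\Delta$ and $\gamma>0$ there are $\beta>0$ and $n_0$ with the following property. Let $H$ have $n\ge n_0$ vertices, maximum degree at most $\Delta$, and a $\beta n$-narrow $\gamma$-coprime $r$-colouring in which colour $r$ is used $s$ times. Then
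\[\theta(H)\le n-\frac{n-s}{r-1}+\gamma n .\]
\end{theorem}

This matches~\eqref{eq:lower} when $s$ is close to $\sigma(H)$. For $s=0$ all $\{i,r\}$-chains are single vertices, and we recover the bandwidth theorem. For a tiling with an $r$-chromatic graph $F$, colour a small proportion of the copies with each $r$-colouring of $F$ and the others optimally. This gives the theorem of K\"uhn and Osthus with error $o(n)$, and adding isolated vertices gives that of Koml\'os in the same form.

Neither hypothesis can be omitted. For coprimality this is shown by tilings~\cite{KO}. For narrowness, blow up the vertices of a squared path to sets of sizes $1,q,q,1,q,q,\dots$, with $0.9n$ vertices in all, and add $0.1n$ isolated vertices. For large $q$ one colour class is small. But this graph is not contained in the join of an independent set with two disjoint cliques, each of order $n/3$, because no sequence of triangles sharing edges leads from one clique to the other.

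Near the upper end of the interval, these are the only two kinds of obstruction, whatever $H$ is. An \emph{$r$-barrier} is a graph with $r$ non-empty vertex classes that is either complete $r$-partite (type~I), or the join of a complete $(r-2)$-partite graph with the disjoint union of two cliques (type~II). Let $b_r(H)$ be the largest minimum degree of an $n$-vertex $r$-barrier not containing $H$, or $0$ if there is none.

\begin{theorem}\label{thm:top}
For all $r\ge3$, $\Delta$ and $\gamma>0$ there are $\beta>0$ and $n_0$ such that every $r$-colourable graph $H$ with $n\ge n_0$ vertices, maximum degree at most $\Delta$ and bandwidth at most $\beta n$ satisfies
\[b_r(H)\le\theta(H)\le\max\Big\{b_r(H),\Big(1-\frac1r-\frac1{20r^3}\Big)n\Big\}+\gamma n .\]
\end{theorem}

Together the two theorems characterise both ends of the interval. In asymptotic statements $H$ runs through a sequence of $n$-vertex graphs and $r$ is fixed.

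\begin{corollary}\label{cor:ends}
Let $H$ have bounded degree, bandwidth $o(n)$ and chromatic number $r\ge3$.
\begin{enumerate}[label=\upshape(\alph*)]
\item $\theta(H)=(1-\frac1{r-1}+o(1))n$ if and only if $\sigma(H)=o(n)$.
\item $\theta(H)=(1-\frac1r+o(1))n$ if and only if some $n$-vertex $r$-barrier with all classes of size $(\frac1r+o(1))n$ does not contain $H$.
\end{enumerate}
\end{corollary}

A rarely used extra colour is already allowed in~\cite{BST}, provided that it avoids regularly spaced intervals of the ordering. Part~(a) needs no such proviso. Our next result shows that the hypotheses of Theorem~\ref{thm:main} are not needed if the degree does not exceed the chromatic number.

\begin{theorem}\label{thm:cubic}
If $H$ has chromatic number $r\ge3$, maximum degree at most $r$ and bandwidth $o(n)$, then $\theta(H)=(1-1/\chicr(H)+o(1))n$.
\end{theorem}

In particular $\theta(H)=\frac12(n+\sigma(H))+o(n)$ for every $3$-chromatic subcubic graph of sublinear bandwidth, which by~\cite{BPTW} includes the planar ones. (Connected bipartite ones have threshold $\frac n2+o(n)$ by~\cite{BST}.) For maximum degree $2$ this formula is the asymptotic form of El-Zahar's conjecture, which Abbasi~\cite{Abb} proved for large $n$.

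We return to the problem from~\cite{HPP}. Let $F$ be a graph with $\chi(F)=r\ge3$ and two disjoint ordered $k$-cliques, its \emph{ends}. Form $P_m(F)$ from $m$ copies of $F$ by identifying the second end of each copy with the first end of the next, and form $C_m(F)$, for $m\ge3$, by doing so cyclically. We call $F$ \emph{flexible} if
\begin{enumerate}[label=\upshape(\roman*)]
\item for some $m_0$, any $r$-colourings of the two ends of $P_{m_0}(F)$ extend to $P_{m_0}(F)$, and
\item some $r$-colouring of some $P_m(F)$ has no $\{1,2\}$-chain that meets both ends.
\end{enumerate}
Condition~(ii) is automatic if $k\le r-2$. If the ends are single vertices, then $F$ is flexible exactly when they can receive different colours in an $r$-colouring of $F$. Let $g(F)$ be the greatest common divisor of the differences between class sizes in all $r$-colourings of all $C_m(F)$.

\begin{theorem}\label{thm:cycles}
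Let $H=C_m(F)$ have $n$ vertices, where $F$ is fixed and $m\to\infty$.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $F$ is flexible, then $\theta(H)=(1-1/\chi^*+o(1))n$, where $\chi^*=\chicr(H)$ if $g(F)=1$ and $\chi^*=\chi(H)$ otherwise.
\item For every $q\ge180$ there is a graph $F$ whose ends are single vertices such that $\chi(H)=3$ and $1-1/\chicr(H)=\frac12+\frac1{6q}$, but $\theta(H)=(\frac23-\frac1{3q}+o(1))n$.
\end{enumerate}
\end{theorem}

So the suggested dichotomy holds for flexible $F$ and fails in general. For arbitrary $H$, and for $F$ that is not flexible, we do not have a formula that covers the whole interval.

\subsection{Organisation of the paper}
Section~\ref{sec:tools} lists the results we quote and Section~\ref{sec:overview} outlines the method, which is developed in Sections~\ref{sec:host} and~\ref{sec:guest}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}, Theorem~\ref{thm:top} in Sections~\ref{sec:nonex} and~\ref{sec:ex}, and the remaining statements in Section~\ref{sec:app}.

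\section{Tools and Notation}\label{sec:tools}

We write $a\ll b$ if $a$ is sufficiently small in terms of $b$. Let $\cH(n,\Delta,\beta)$ be the class of graphs on $[n]$ with maximum degree at most $\Delta$ in which adjacent vertices differ by at most $\beta n$. A vertex \emph{misses} the vertices to which it is not adjacent, including itself.

A pair $(A,B)$ is \emph{$(\eps,d)$-regular} if it has density at least $d$ and this density changes by at most $\eps$ on passing to subsets of sizes at least $\eps|A|$ and $\eps|B|$. It is \emph{$(\eps,d)$-super-regular} if, in addition, every vertex is adjacent to at least a $d$-fraction of the other side. We use two standard facts. First, altering an $\alpha$-fraction of each side changes the parameters by $O(\sqrt\alpha)$. Second, if $\eps\ll\eps'\ll d$, then uniformly random subsets of any fixed positive proportions of the sides of a large $(\eps,d)$-regular pair form an $(\eps',3d/4)$-regular pair with high probability. This holds because regularity is determined by the densities of edges and $4$-cycles (see~\cite{ADLRY}), which sampling preserves.

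\begin{lemma}[Regularity lemma, see~\cite{KS}]\label{lem:reg}
For all $\eps>0$ and $t$ there is $M$ such that the following holds for $d\in[0,1]$ and large $n$. Let $G$ be an $n$-vertex graph with a partition into at most $t$ parts. Then there are a partition $U_0,\dots,U_\ell$ of $V(G)$ with $\ell\le M$ and $|U_0|\le\eps n$, and a spanning subgraph $G'$ with $\deg_{G'}(v)\ge\deg_G(v)-(d+\eps)n$ for all $v$, with these properties. The clusters $U_1,\dots,U_\ell$ have equal size $L$, each lies in one part and is independent in $G'$, and every pair of them is empty or $(\eps,d)$-regular in $G'$.
\end{lemma}

The non-empty pairs form the \emph{reduced graph} on $[\ell]$.

An \emph{$(\eps,d)$-tiled partition} of $G$ consists of a graph $R$, a partition $(V_u)_{u\in V(R)}$ of all of $V(G)$, and a partition of $V(R)$ into \emph{tiles}. We require that, in some spanning subgraph of $G$, the edges of $R$ are $(\eps,d)$-regular pairs and those inside tiles are $(\eps,d)$-super-regular. Given a homomorphism $H\to R$, a vertex of $H$ is \emph{stray} if it or one of its neighbours lies in an edge that is not mapped into a tile. The following consequence of the blow-up lemma~\cite{KSS} is a special case of the general embedding lemma of~\cite{BHT}.

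\begin{lemma}[Embedding lemma]\label{lem:embed}
Let $1/n\ll\eps\ll d,1/\Delta,1/t$. Let the $n$-vertex graph $G$ have an $(\eps,d)$-tiled partition with tiles of size at most $t$. Let $\Delta(H)\le\Delta$, and let $\psi\colon H\to R$ be a homomorphism with $|\psi^{-1}(u)|=|V_u|$ for all $u$. If every tile $K$ receives at most $\eps\min_{u\in K}|V_u|$ stray vertices, then $H\subseteq G$.
\end{lemma}

We state the Andr\'asfai--Erd\H os--S\'os theorem with weights, which follows by blowing up vertices.

\begin{lemma}[\cite{AES}]\label{lem:AES}
Let $q\ge1$ and let $R$ be $K_{q+1}$-free, with positive rational vertex weights of total $W$. If every vertex misses weight less than $W/(q-\frac13)$, then $R$ is $q$-colourable.
\end{lemma}

Finally, when colourings with $t$ colours are considered, a \emph{frame} in a graph $R$ is an ordered $t$-clique, viewed as a map $f\colon[t]\to V(R)$. We write $e_u$ for the unit vector of $u\in V(R)$.

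\section{Proof overview}\label{sec:overview}

All our embeddings of $H$ into a host graph $G$ follow the same steps.
\begin{enumerate}[label=\upshape\bf Step \arabic*,leftmargin=*]
\item Find a fractional tiling of the reduced graph that gives every clique some weight, and split the clusters accordingly. Every exceptional vertex then fits into many tiles, so we obtain a tiled partition.
\item Cut $H$ into short intervals and map each of them to $R$ by its colouring and a random frame, so that the expected number of vertices sent to $u$ is $|V_u|$.
\item Join the maps on consecutive intervals, and remove the small error in these numbers by local changes.
\item Apply Lemma~\ref{lem:embed}.
\end{enumerate}

The difficulty lies in Step~3. Join two $r$-cliques of $R$ if they share $r-1$ vertices, and call the resulting components \emph{tight components}. Below minimum degree $(1-\frac1r)n$ there can be several of them (see~\cite{ABH}), and there need not be a $K_{r+1}$ in which to permute colours. However, any two $r$-cliques can still be joined by exchanging \emph{two} vertices at a time. A narrow colouring can follow such an exchange, one chain after another, and this yields Theorem~\ref{thm:main}. The local changes are organised through the lattice that they generate, in the spirit of Keevash and Mycroft~\cite{KM}.

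For Theorem~\ref{thm:top} there are three cases. In the non-extremal case $R$ has one tight component and contains $K_{r+1}$. Much as in the frameworks of Lang and Sanhueza-Matamala~\cite{LS}, Step~3 then works for every colouring. In the two extremal cases $G$ is close to a barrier of type~I or~II, and we transfer an embedding of $H$ from that barrier to $G$.

\section{Partitioning the host graph}\label{sec:host}

We begin with fractional versions of Koml\'os's theorem and of the multipartite Hajnal--Szemer\'edi theorem. The proof by duality follows Martin and Skokan~\cite{MS}.

\begin{lemma}\label{lem:frac}
\begin{enumerate}[label=\upshape(\alph*)]
\item Let $\frac1r\le y<\frac1{r-1}$ and $(a_1,\dots,a_r)=(y,\dots,y,1-(r-1)y)$. Let $w$ be a probability vector on $V(R)$ such that every vertex misses weight at most $y$. Then $w$ is a convex combination of vectors $\sum_i a_ie_{f(i)}$ with $f$ a frame.
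\item Let $R$ have $t$ parts, each carrying a probability vector, such that every vertex misses weight at most $1/t$ in each other part. Then these vectors are the marginals of a distribution on \emph{transversal} frames, those with $f(i)$ in part $i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the separation theorem it suffices to find, for each $\mu\colon V(R)\to\mathbb R$, a frame with $\sum_i a_i\mu(f(i))\le\sum_u w(u)\mu(u)$. Order the vertices by increasing $\mu$ and give them consecutive subintervals of $[0,1)$ of lengths $w(u)$. This turns $\mu$ into a non-decreasing step function $\bar\mu$. Let $f(i)$ be the first common neighbour of $f(1),\dots,f(i-1)$. The vertices before it have weight at most $(i-1)y$, so $\mu(f(i))\le\bar\mu$ on $[(i-1)y,1)$. Hence $\sum_i a_i\mu(f(i))\le\int_0^1\bar\mu$, as required.

(b) Define $\bar\mu_i$ in the same way for part $i$. We need a transversal frame with $\sum_i\mu(f(i))\le\sum_i\int_0^1\bar\mu_i$. Choose a frame greedily for each of the $t$ cyclic shifts of the order of the parts. If part $i$ comes $j$th, then $\mu(f(i))\le t\int_{(j-1)/t}^{j/t}\bar\mu_i$. So the inequality holds on average.
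\end{proof}

\begin{lemma}\label{lem:slots}
Let $\eps_0\ll\eps\ll d,\rho,1/t$, and let $n$ be large in terms of these and $\ell$. Let $U_0,\dots,U_\ell$ partition an $n$-vertex graph, with $|U_0|\le\eps_0n$ and $|U_1|=\dots=|U_\ell|=L$, and let the edges of a graph $R_0$ on $[\ell]$ be $(\eps_0,4d)$-regular pairs. Let $\cF_0$ be a family of frames in $R_0$. Suppose we are given
\begin{itemize}
\item reals $m(f,i)\ge\rho\ell^{1-t}$ for $(f,i)\in\cF_0\times[t]$ with $\sum_{f(i)=u}m(f,i)=1$ for every $u\in[\ell]$, and
\item for every vertex $v$, a set $A(v)$ of at least $\rho\ell^t$ pairs $(f,i)$ such that $v$ has at least $4dL$ neighbours in $U_{f(j)}$ for all $j\ne i$.
\end{itemize}
Define $R$ on $\cF_0\times[t]$ by joining $(f,i)$ to $(g,j)$ if $f(i)g(j)\in E(R_0)$. Then there is an $(\eps,d)$-tiled partition with graph $R$, tiles $\{f\}\times[t]$ and $|V_{f,i}|=(1\pm\eps)m(f,i)L$. Moreover, every $v\in V_{f,i}$ satisfies $v\in U_{f(i)}$ or $(f,i)\in A(v)$, and all but $\eps n$ vertices satisfy the former.
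\end{lemma}

\begin{proof}
Let $\eps_0\ll\eps'\ll\eps$. Split each $U_u$ at random into sets $V_{f,i}$ with $f(i)=u$, of sizes $m(f,i)L\pm1$. With high probability all edges of $R$ are $(\eps',3d)$-regular, and a vertex with at least $4dL$ neighbours in $U_{f(j)}$ is adjacent to at least a $2d$-fraction of $V_{f,j}$.

Remove from $V_{f,i}$ the vertices adjacent to less than a $2d$-fraction of some other $V_{f,j}$. These form at most a $t\eps'$-fraction, so together with $U_0$ we have at most $2t\eps'n$ unplaced vertices. Add each such $v$ in turn to a set indexed by $A(v)$ that has received the fewest vertices so far. Every set receives at most $2t\eps'n/(\rho\ell^t)+1\le5t\eps'\rho^{-2}m(f,i)L$ vertices. As $\eps'\ll\eps$, all claims follow.
\end{proof}

\begin{lemma}\label{lem:host}
Let $1/n\ll1/M\ll\eps\ll d\ll\gamma,1/r$, where $r\ge3$, and let $\frac1r+\gamma\le x\le\frac1{r-1}$. Every $n$-vertex graph $G$ with $\delta(G)\ge(1-x+\gamma)n$ has an $(\eps,d)$-tiled partition whose tiles are $r$-cliques of $R$, with $|V_u|\ge n/M$ for all $u$, such that
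\begin{enumerate}[label=\upshape(G\arabic*)]
\item\label{G1} with weights $|V_u|/n$, every vertex of $R$ misses weight at most $x-\gamma/2$;
\item\label{G2} $|V_u|\le(x-\gamma/2)\sum_{w\in K}|V_w|$ for every tile $K$ and $u\in K$;
\item\label{G3} all but $3dn^2$ edges of $G$ lie in pairs $(V_u,V_w)$ with $uw\in E(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:reg} with $\eps_0\ll\eps$ and density $4d$, work in $G'$, and let $R_0$ be the reduced graph. For a vertex $v$ let $D(v)$ be the set of clusters in which it has at least $4dL$ neighbours. Every $D(v)$, and every neighbourhood in $R_0$, omits at most $(x-7\gamma/8)\ell$ clusters. So any $r-1$ of these sets share at least $\gamma\ell$ clusters. Choosing greedily, we find at least $(\gamma\ell)^r$ frames $f$ with $f(1),\dots,f(r-1)\in D(v)$. Let $A(v)$ consist of the corresponding pairs $(f,r)$.

Let $y=x-3\gamma/4$, and note that the $a_i$ of Lemma~\ref{lem:frac}(a) satisfy $\gamma\le a_i\le y$. We want weights $\pi(f)\ge\frac\gamma8\ell^{-r}$ on all frames with $\sum_{f(i)=u}\pi(f)a_i=1/\ell$ for every $u$. First give each frame the weight $\frac\gamma8\ell^{-r}$. The remaining demand of each cluster lies between $(1-\gamma/8)/\ell$ and $1/\ell$, so each cluster misses at most a $y$-fraction of the remaining demand. Lemma~\ref{lem:frac}(a) therefore completes $\pi$.

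Now apply Lemma~\ref{lem:slots} with $m(f,i)=\ell\pi(f)a_i$ and $\rho=\gamma^r/8$. The sizes of the sets give \ref{G1} and \ref{G2}. An edge that violates \ref{G3} is not in $G'$ or contains one of at most $\eps n$ moved vertices.
\end{proof}

\section{Assigning the vertices of $H$}\label{sec:guest}

Fix $H\in\cH(n,\Delta,\beta)$ with a $t$-colouring $c$, and a family $\cF$ of frames in a graph $R$. The \emph{load} of a map $\varphi\colon V(H)\to V(R)$ is the vector $\lambda(\varphi)=(|\varphi^{-1}(u)|)_u$. An \emph{$\cF$-map} is a homomorphism $\varphi\colon H\to R$ with $\varphi(v)\in\{f(c(v)):f\in\cF\}$ for every $v$. For example, $f\circ c$ is one for each $f\in\cF$.

Frames $f,g$ are \emph{linked} if for every $j$ there is an $\{f,g\}$-map that equals $f\circ c$ on the vertices $v\le j$ and $g\circ c$ on the vertices $v>j+\beta n$, and the same holds with $f$ and $g$ interchanged. Frames that differ in only one colour are always linked: use $f$ up to $j$ and $g$ afterwards.

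An \emph{$f$-switch} is a connected set $Z\subseteq V(H)$ together with an $\cF$-map $\varphi$ that equals $f\circ c$ outside $Z$. Its \emph{effect} is $\lambda(\varphi)-\lambda(f\circ c)$. A vector is \emph{$\eta$-abundant} if, for some $f\in\cF$, it is the effect of at least $\eta n$ disjoint $f$-switches with at most $1/\eta$ vertices each. We call $\cF$ \emph{$\eta$-rich} if
\begin{enumerate}[label=\upshape(F\arabic*)]
\item\label{F1} any two members of $\cF$ are joined by a sequence in $\cF$ with consecutive frames linked, and
\item\label{F2} $e_{f(i)}-e_{g(i)}$ is a sum of $\eta$-abundant vectors for all $f,g\in\cF$ and $i\in[t]$.
\end{enumerate}

\begin{lemma}\label{lem:assign}
Let $1/n\ll\beta\ll\xi,\eta,1/M,1/t,1/\Delta$, let $|V(R)|\le M$, and let $\cF$ be $\eta$-rich. Let $p$ be a probability distribution on $\cF$ with all $p(f)\ge\eta$ such that $\mathbf n=\sum_fp(f)\lambda(f\circ c)$ is an integer vector. Then there are an $\cF$-map $\psi$ with load $\mathbf n$ and a partition of $V(H)$ into sets $X_0$ and $X_f$, $f\in\cF$, such that
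\[|X_0|\le\xi n,\qquad |X_f\cap c^{-1}(i)|\le p(f)|c^{-1}(i)|+\xi n\quad\text{for all $f$ and $i$},\]
and $\psi=f\circ c$ within distance $2$ of $X_f$.
\end{lemma}

\begin{proof}
Implied constants may depend on $\eta,M,t,\Delta$. There are $O(1)$ candidates for abundant vectors, as these are integer vectors of $\ell_1$-norm at most $2/\eta$. In particular, the sums in \ref{F2} can be taken to have $O(1)$ terms. For each abundant vector fix a frame and a family of switches that witness this, and a set containing one vertex from each of these switches.

Cut $[n]$ into $\lceil\beta^{-1/2}\rceil$ nearly equal intervals, and choose a frame for each of them independently according to $p$. Let $Y_f$ be the union of the intervals with frame $f$. For a fixed set $S$, the variable $|S\cap Y_f|$ has mean $p(f)|S|$ and variance $O(\sqrt\beta n^2)$. By Chebyshev's inequality we may assume that $|S\cap Y_f|=p(f)|S|\pm\beta^{1/5}n$ for all $f$, whenever $S$ is a colour class or one of the sets just fixed.

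Call the first $4M^t\beta n$ vertices of an interval its \emph{zone}. Put $\varphi=f\circ c$ on $Y_f$ outside the zones. In each zone pass from the previous frame to the new one by \ref{F1}, using fewer than $M^t$ links at positions $\lceil3\beta n\rceil$ apart. Successive maps agree on at least $\beta n$ consecutive vertices, and no edge jumps over such a stretch. So the maps combine to an $\cF$-map $\varphi$. The zones contain $O(\sqrt\beta n)$ vertices, and hence $\|\mathbf n-\lambda(\varphi)\|_1=O(\beta^{1/5}n)$.

Consider the auxiliary graph on $V(R)$ formed by the pairs $f(i)g(i)$ with $f,g\in\cF$. All $\cF$-maps have the same total load on each of its components. So the integer vector $\mathbf n-\lambda(\varphi)$ sums to zero on each component, and is a sum of $O(\beta^{1/5}n)$ vectors $e_{f(i)}-e_{g(i)}$. It is therefore a sum of $O(\beta^{1/5}n)$ abundant vectors.

Every edge between two intervals meets a zone, and $O(\sqrt\beta n)$ vertices are within distance $1/\eta+1$ of a zone. So each abundant vector, with frame $f$ say, has at least $\eta^2n/2$ disjoint switches $Z$ with $\varphi=f\circ c$ on $Z\cup N(Z)$. We can thus greedily choose one switch for each term of the sum, pairwise disjoint and non-adjacent. Performing them all gives an $\cF$-map $\psi$ with load $\mathbf n$. Let $X_0$ consist of the vertices within distance $2$ of a zone or a chosen switch, and let $X_f=Y_f\setminus X_0$.
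\end{proof}

\begin{lemma}\label{lem:core}
Let
\begin{equation}\label{eq:hier}
1/n\ll\beta\ll\eta\ll1/M\ll\eps\ll d\ll\gamma,1/r,1/\Delta ,
\end{equation}
and let $x$, $G$ and $R$ be as in Lemma~\ref{lem:host}. Let $H\in\cH(n,\Delta,\beta)$ have an $r$-colouring $c$ with a class of size at most $(1-(r-1)x)n$. If the family of all frames in $R$ is $\eta$-rich, then $H\subseteq G$.
\end{lemma}

\begin{proof}
Write the size of the small class as $(1-(r-1)x')n$, so that $x'\ge x$. First give every frame probability $\eta$. Let $n_u$ be $|V_u|$ minus the load that this contributes to $u$, and let $n_K=\sum_{u\in K}n_u$ for each tile $K$. By \ref{G2} and $\eta\ll1/M$, the numbers
\[q(u)=\frac{x'-n_u/n_K}{rx'-1}\qquad(u\in K)\]
are positive, and they sum to $1$. Spread an additional probability $q(u)n_K/n$ evenly over the frames onto $K$ that send the small class to $u$. The total additional load on $u$ is
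\[n_K\big(q(u)(1-(r-1)x')+(1-q(u))x'\big)=n_u .\]
So we have a probability distribution with expected load $(|V_u|)_u$. Apply Lemma~\ref{lem:assign} with $\xi=\eta$. Every stray vertex lies in $X_0$ or in a set $X_f$ for which $f$ is not onto a tile, and then $p(f)=\eta$. Hence there are at most $(r+2)M^r\eta n\le\eps n/M$ stray vertices, and Lemma~\ref{lem:embed} applies.
\end{proof}

\section{Narrow colourings}\label{sec:main}

By \ref{G1}, any $r-1$ vertices of the graph $R$ from Lemma~\ref{lem:host} have a common neighbour. In particular $R$ is connected, and every clique of order less than $r$ extends to an $r$-clique.

\begin{lemma}\label{lem:cliques}
Let $r\ge3$ and suppose that any $r-1$ vertices of $R$ have a common neighbour. Then any two $r$-cliques $Q,Q'$ are joined by a sequence of $r$-cliques in which consecutive members share at least $r-2$ vertices.
\end{lemma}

\begin{proof}
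Assume $|Q\cap Q'|\le r-3$ and fix $v\in Q'\setminus Q$. By induction it suffices to reach an $r$-clique containing $(Q\cap Q')\cup\{v\}$. Take an $(r-2)$-set $K$ with $Q\cap Q'\subseteq K\subseteq Q$. While some $w\in K$ is not adjacent to $v$, replace it by a common neighbour $u$ of $K\cup\{v\}$. The old and the new $K$ both lie in an $r$-clique extending $K\cup\{u\}$, and no vertex of $Q\cap Q'$ is replaced. In the end $K\cup\{v\}$ is a clique, which we extend to an $r$-clique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\gamma$ is small. Put $x=(1-s/n)/(r-1)$ and let $\delta(G)\ge(1-x+\gamma)n$. If $x<\frac1r+\frac\gamma2$, then $\delta(G)\ge(1-\frac1r+\frac\gamma2)n$. In that case we add an unused last colour, which gives a narrow and coprime colouring, and replace $(r,s,x)$ by $(r+1,0,\frac1r)$. So in any case we may assume that $x\ge\frac1r+\frac\gamma2$ and $\delta(G)\ge(1-x+\frac\gamma2)n$.

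Choose constants as in~\eqref{eq:hier}, apply Lemma~\ref{lem:host} with $\gamma/2$, and order $V(H)$ as in the definition of narrowness. By Lemma~\ref{lem:core} it suffices to show that the family of all frames is $\eta$-rich.

Suppose that frames $f,g$ agree outside $\{i,r\}$. Given $j$, map an $\{i,r\}$-chain by $f\circ c$ if its first vertex is at most $j$, and by $g\circ c$ otherwise. On the vertices of other colours the two maps agree. No edge joins two different $\{i,r\}$-chains, so this is a homomorphism, and by narrowness it shows that $f$ and $g$ are linked. The transpositions $(i\;r)$ generate all permutations, so all frames onto the same clique are joined by links. Two cliques sharing $r-2$ vertices carry frames that agree outside $\{r-1,r\}$. Thus Lemma~\ref{lem:cliques} gives \ref{F1}.

Let $k\ge1$ be the imbalance of at least $\gamma n$ chains. At least $\gamma n/r^2$ of them have the same majority colour $i$ and the same other colour $j$. These are disjoint, so at least half of them have at most $2r^2/\gamma$ vertices. Given an edge $uw$ of $R$, take a frame with $f(i)=w$ and $f(j)=u$. Interchanging $u$ and $w$ on one of these chains is an $f$-switch with effect $k(e_u-e_w)$. So both vectors $\pm k(e_u-e_w)$ are abundant. As the colouring is coprime, $e_u-e_w$ is a sum of abundant vectors. Since $R$ is connected, \ref{F2} follows.
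\end{proof}

\section{Non-Extremal Case}\label{sec:nonex}

We now begin the proof of Theorem~\ref{thm:top}. The lower bound is immediate. Let $\delta_0$ be the maximum in the statement. After rescaling $\gamma$ we may assume $\delta(G)\ge\delta_0+3\gamma n$. Put $x=1-\delta_0/n-\gamma$. Then $x\le\frac1r+\frac1{20r^3}$, $\delta(G)\ge(1-x+2\gamma)n$, and
\begin{equation}\label{eq:barrier}
\text{every $n$-vertex $r$-barrier with classes of size at most $xn+1$ contains $H$.}
\end{equation}
If $x<\frac1r+\gamma$, then $H\subseteq G$ by the bandwidth theorem. Otherwise choose constants as in~\eqref{eq:hier} and take the tiled partition from Lemma~\ref{lem:host}.

In this section we assume that $R$ has only one tight component and contains an $(r+1)$-clique $K$. Applying~\eqref{eq:barrier} to a barrier of type~I with $r-1$ classes of size $\lceil xn\rceil$ gives a colouring of $H$ with a class as small as Lemma~\ref{lem:core} requires. It remains to check that the family of all frames is rich.

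By changing one colour at a time we can move any frame into $K$. Within $K$ any two colours can be transposed by three such changes, using the spare vertex. This proves \ref{F1}.

If $Q\cup\{u\}$ and $Q\cup\{w\}$ are $r$-cliques, take a frame onto the first that sends the largest colour class to $u$. Any one vertex of that class can be moved to $w$, so $e_w-e_u$ is abundant, and by symmetry so is its negative. Call such $u,w$ \emph{interchangeable}. Any two vertices of $K$ are interchangeable. Following a frame on its way into $K$ shows that every vertex of $R$ is joined to $K$ by a sequence of interchangeable pairs. This proves \ref{F2}, and hence $H\subseteq G$.

\section{Extremal Cases}\label{sec:ex}

We keep the setting of Section~\ref{sec:nonex}. Give $u\in V(R)$ the weight $|V_u|/n$ and put $\zeta=rx-1\le\frac1{20r^2}$. The common neighbourhood of any $r-1$ vertices has weight at least $1-(r-1)x=x-\zeta$. We first show that in the remaining cases $R$ is a spanning subgraph of an $r$-barrier.

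\subsection{Extremal Case I}
If $R$ is $K_{r+1}$-free, then it is $r$-colourable by Lemma~\ref{lem:AES}, so it lies in a barrier of type~I.

\subsection{Extremal Case II}
Suppose that $R$ has more than one tight component. For an $(r-2)$-clique $K$ let $R_K$ be the subgraph induced by its common neighbourhood. Every component of $R_K$ contains an edge and has weight at least $x-\zeta$, because it contains the common neighbourhood of $K$ and one of its vertices. The cliques $K\cup e$, with $e$ an edge in one component of $R_K$, lie in one tight component.

By Lemma~\ref{lem:cliques}, some $R_K$ has components $A_0,B_0$ that give different tight components. Let $A\supseteq A_0$ be the set of vertices without a neighbour in $B_0$, let $B\supseteq B_0$ be the set of vertices without a neighbour in $A_0$, and let $C$ be the rest. Both $A$ and $B$ have weight at most $x$, and they are disjoint as $2(x-\zeta)>x$.

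\begin{claim}
All $r$-cliques that meet $A$ lie in one tight component, and similarly for $B$.
\end{claim}

\begin{proof}
A vertex of $A$ misses weight at most $\zeta$ outside $B_0$, and $(r+2)\zeta<x$. So any $r+1$ vertices of $A$ have a common neighbour in $A_0$. Moreover, together with any $r-2$ further vertices they miss weight at most $(r-1)x+(r+1)\zeta<1$.

Let $Q,Q'$ be $r$-cliques containing $a,a'\in A$ respectively. Greedily choose an $(r-1)$-clique $Z\subseteq A_0$ in the common neighbourhood of $a$ and $a'$. Replace the vertices of $Q\setminus\{a\}$ one at a time, each by a common neighbour of $Z$ and of the other $r-1$ vertices of the current clique. The resulting clique is completely joined to $Z$, so $Q$ lies in the tight component of $Z\cup\{a\}$. Likewise $Q'$ lies in that of $Z\cup\{a'\}$, which is the same.
\end{proof}

The two tight components in the claim are different. Hence there is no edge between $A$ and $B$, and no $(r-1)$-clique has common neighbours in both $A_0$ and $B_0$.

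Let $v\in C$ have neighbours $a\in A_0$ and $b\in B_0$. Extend $v$ greedily to an $(r-2)$-clique $Q$ in the common neighbourhood of $a$ and $b$. Then $a$ and $b$ lie in different components of $R_Q$. Let $B'$ be the one containing $b$. As $a$ misses both $B'$ and $B_0$, the set $B'\cap B_0\subseteq N(v)$ has weight at least $x-2\zeta$. So $v$ misses weight at most $2\zeta$ in $B_0$, and by symmetry also in $A_0$.

Since $2(r-1)\zeta<x-\zeta$, any $r-1$ vertices of $C$ have common neighbours in both $A_0$ and $B_0$. Therefore $R[C]$ is $K_{r-1}$-free. Its weight is at least $1-2x=(r-2)x-\zeta>(r-\frac73)x$, so it is $(r-2)$-colourable by Lemma~\ref{lem:AES}. Thus $R$ lies in a barrier of type~II.

\subsection{Transferring the embedding}
We need a partite form of the bandwidth theorem that tolerates a few vertices of low degree.

\begin{lemma}\label{lem:partite}
Let $1/n\ll\beta\ll\nu\ll\kappa,1/t,1/\Delta$ and let $T$ be a graph on $[t]$. Let the $n$-vertex graph $G$ have parts $W_1,\dots,W_t$ of size at least $\kappa n$, and let $X\subseteq V(G)$ with $|X|\le\nu n$. Suppose that, whenever $ij\in E(T)$, every $v\in W_i$ has at least $|W_j|/4$ neighbours in $W_j$, and at least $(1-\frac1{6t})|W_j|$ if $v\notin X$. If $H\in\cH(n,\Delta,\beta)$ has a homomorphism $c$ to $T$ with $|c^{-1}(i)|=|W_i|$ for all $i$, then $H\subseteq G$.
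\end{lemma}

\begin{proof}
The constants and the graph $R$ in this proof are new. Choose
\[\beta\ll\eta\ll1/M\ll\nu\ll\eps_0\ll\eps_1\ll\eps\ll d\ll\rho\ll\kappa,1/t,1/\Delta .\]
Temporarily add all edges between $W_i$ and $W_j$ for each non-edge $ij$ of $T$. Apply Lemma~\ref{lem:reg} to $G-X$ with $\eps_0/2$ and density $4d$, and add $X$, with its edges, to $U_0$. Let $\ell_i$ be the number of clusters in $W_i$. In each other part, a cluster misses at most a $\frac1{5t}$-fraction of the clusters, and a vertex has at least $4dL$ neighbours in at least a $0.24$-fraction of them.

Give each transversal frame the weight $\frac12\prod_i\ell_i^{-1}$. This uses at most half of the weight $1/\ell_i$ of a cluster, so Lemma~\ref{lem:frac}(b) completes it to a distribution $\pi$ with uniform marginals. For $v\in W_i$, a greedy choice with at least $0.04\ell_j$ options in each part $j$ gives a set $A(v)$ of at least $\rho\ell^t$ pairs $(f,i)$ as in Lemma~\ref{lem:slots}. That lemma, with $m(f,i)=\ell_i\pi(f)$, yields an $(\eps_1,d)$-tiled partition with
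\[V_{f,i}\subseteq W_i\qquad\text{and}\qquad|V_{f,i}|=(1\pm\eps_1)\pi(f)|W_i|\ge n/M .\]
If $(f,i)$ is given the weight $\pi(f)$, then every vertex of its graph $R$ misses weight at most $\frac1{5t}$ in each other part.

Let $\cF$ be the family of transversal frames in $R$. For $g,g'\in\cF$ we can greedily choose $h\in\cF$ with $h(i)$ adjacent to $g(j)$ and $g'(j)$ whenever $j\ne i$. So we can pass from $g$ through $h$ to $g'$, changing one colour at a time. Every colour class has at least $\kappa n$ vertices, so a change from $u$ to $w$ makes $e_w-e_u$ abundant, with single vertices as switches. Hence $\cF$ is $\eta$-rich.

Give the tile $\{f\}\times[t]$, viewed as a frame, probability $(1-2\eps_1)\pi(f)$, and give every member of $\cF$ an additional $\eta$. We want the marginal of $(f,i)$ to be $|V_{f,i}|/|W_i|$. The deficit lies between $0$ and $3\eps_1\pi(f)$, and the total deficit in each part is $2\eps_1-\eta|\cF|\ge\eps_1$. So Lemma~\ref{lem:frac}(b) applies to the normalised deficits and completes a distribution $p$ with the desired marginals.

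Apply Lemma~\ref{lem:assign} with $\xi=\eta$. The frames through $(f,i)$ other than its tile have total probability at most $3\eps_1\pi(f)$. Hence this tile receives at most $4\eps_1\pi(f)n\le\eps\min_i|V_{f,i}|$ stray vertices. An $\cF$-map sends colour $i$ into part $i$, so it uses none of the pairs that we added. We delete these from $G$ and $R$ and apply Lemma~\ref{lem:embed}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:top}]
The barrier containing $R$ gives a partition $P_1,\dots,P_r$ of $V(G)$. For each class $i$ there is exactly one class $i^*$ to which the barrier has no edges: $i^*=i$ for an independent class, and $i^*$ is the other clique for a clique. By \ref{G1}, all classes have size at most $(x-\gamma/2)n$, and hence at least $(x-\zeta)n$.

Let $X$ be the set of vertices $v$ such that $v\in P_i$ has more than $\sqrt dn$ neighbours in $P_{i^*}$. By \ref{G3}, $|X|\le6\sqrt dn$. Any other $v\in P_i$ misses at most $(\zeta-\gamma)n$ vertices outside $P_{i^*}$. As $\frac43(x-\zeta)>x$, every vertex is adjacent to at least a third of each class, with at most one exception. Move each $v\in X$ to a class $P_i$ such that the exception, if any, is $P_{i^*}$. Afterwards all classes have size between $(x-\zeta)n$ and $xn$. For $j\ne i^*$, every $v\in P_i$ is adjacent to at least a $0.3$-fraction of $P_j$, and if $v\notin X$, then it misses a fraction of at most $\zeta/(x-\zeta)\le\frac1{19r}$.

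By~\eqref{eq:barrier}, $V(H)$ has a partition $H_1,\dots,H_r$ with $|H_i|=|P_i|$ and no edge between $H_i$ and $H_{i^*}$. Let $\kappa\ll1/r,1/\Delta$. In type~II we refine each of the two clique classes as follows. Split $H_i$ into $r$ independent sets. We may assume that each has at least $\kappa n$ vertices, since a smaller set can be filled up with non-neighbours from the largest one. Then split $P_i$ at random into sets of the same sizes, which with high probability changes the above fractions by $o(1)$. In both types we now have $t\le3r$ parts, and we may assume that $6\sqrt d\le\nu$. So Lemma~\ref{lem:partite} gives $H\subseteq G$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The two ends of the interval}
The next lemma produces narrow orderings. It adapts the passage from separators to bandwidth in~\cite{BPTW}.

\begin{lemma}\label{lem:order}
Let $H\in\cH(n,\Delta,\beta')$ be $r$-coloured. Cut $[n]$ into $N\le n/2$ intervals of sizes differing by at most one, and let $S_0$ consist of the first $\lfloor\beta'n\rfloor$ vertices of each. Suppose that $S_0\subseteq S_1\subseteq\dots\subseteq S_N$ with $|S_N|\le n/N$, and that for $j<N$ every edge and every $\{i,r\}$-chain meeting $S_j$ lies in $S_{j+1}$. Then the colouring is $(5n/N)$-narrow.
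\end{lemma}

\begin{proof}
Define the level of a vertex $v$ in the $j$th interval as the minimum of $j$ and all $h$ with $v\in S_h$. An edge or $\{i,r\}$-chain that meets $S_0$ has levels at most $1$. Any other lies within one interval, so again its levels differ by at most $1$. Each level has at most $2n/N+1$ vertices. Now order the vertices by level.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ends}]
The minimum degree of a barrier is, up to $1$, the number of vertices outside its largest class. So (b) follows from Theorem~\ref{thm:top}. Necessity in (a) is~\eqref{eq:lower}.

For sufficiency, suppose that colour $r$ is used $o(n)$ times, and let $Y$ consist of these vertices and their neighbours. Every $\{i,r\}$-chain is a single vertex or lies in $Y$. So the colouring is $\frac12$-coprime, and for any fixed $N$ Lemma~\ref{lem:order} applies with $S_{j+1}=S_j\cup N_H(S_j)\cup Y$. Now use Theorem~\ref{thm:main}.
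\end{proof}

\subsection{Maximum degree at most $r$}
Let $H$ be $r$-coloured with $\Delta(H)\le r$. A vertex is \emph{free} if some colour other than its own is missing from its neighbourhood, so that it can be recoloured. The neighbourhood of a non-free vertex contains each other colour exactly once, except that one colour may occur twice.

\begin{lemma}\label{lem:break}
Let $r\ge3$ and $\mu\ll\eps,1/r$. Let $H$ be an $r$-coloured $n$-vertex graph with $\Delta(H)\le r$, and let $S\subseteq V(H)$ with $|S|\le\mu n$. Then we can recolour at most $\eps n$ vertices, all outside $S$, so that the $\{1,2\}$-chains meeting $S$ have at most $\eps n$ vertices in total.
\end{lemma}

\begin{proof}
Let $\mu\ll1/K\ll1/L\ll1/D\ll\eps,1/r$, and let $J$ be the subgraph induced by the colours $1$ and $2$. A vertex of degree at least $3$ in $J$ is free, and recolouring it removes it from $J$.

While $J$ contains a path from $S$ to such a vertex outside $S$, take a shortest one and recolour its last vertex. The first edge of this path then disappears or leads to a dead end, so it is not used again. Hence there are at most $r|S|$ steps. From now on $J$ refers to the resulting colouring. Outside $S$, the chains meeting $S$ now consist of at most $r|S|$ paths whose vertices have degree at most $2$ in $J$. We call these paths \emph{strands}.

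A \emph{break} at $u\in V(J)$ is a recolouring inside the ball of radius $K$ around $u$ with the following property: in the new $\{1,2\}$-subgraph $J'$, every path with both ends outside the ball is a path of $J-u$. A \emph{thread} of a graph is a path component of the subgraph induced by its vertices of degree $2$. Call $u$ \emph{typical} if it is not adjacent to an end of a thread of the $\{1,3\}$-subgraph with at least $D$ vertices, and is not within distance $D+2$ of an end of a thread of $J$ with at least $L$ vertices. At most $2rn/D+2r^{D+3}n/L\le\eps n/100$ vertices are not typical.

\begin{claim}\label{cl:break}
Let $uyu'$ be a path coloured $1,2,1$ whose vertices are typical and have degree $2$ in $J$. Then there is a break at one of them.
\end{claim}

\begin{proof}
If one of them is free, recolour it. Otherwise each has exactly one neighbour of colour $3$. Follow the $\{1,3\}$-chain from $z_0=u$ through $z_1,z_2,\dots$ to the first vertex $z_k$, $k\ge1$, that is free or has degree $1$ in this chain. As $u$ is typical, $k\le D$. Each of $z_1,\dots,z_{k-1}$ has exactly one neighbour of colour $2$. Interchange the colours $1$ and $3$ on $z_0,\dots,z_{k-1}$, and also on $z_k$ if it is not free. If $z_k$ is free, give it a colour that was missing from its neighbourhood, other than its own, and other than $2$ if possible. This colouring is proper, and $u$ has left $J$.

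We must check that the vertices entering $J$, those $z_j$ of former colour $3$, lie on no path of $J'$ with ends outside the ball. For $j<k$ such a vertex has degree $1$ in $J'$, unless $j=k-1$ and $z_k$ changes from colour $1$ to $2$. In that case its second neighbour $z_k$ has degree $1$ in $J'$. So only $z_k$ needs attention, and only if it enters $J$. Its degree in $J'$ is then at most $2$. This is clear if it was not free. If it was free, then it saw $r-2$ colours, so it had at most three neighbours of colour $1$, one of which was $z_{k-1}$. Hence we are done unless $z_k$ enters $J$ with degree exactly $2$.

Call $u$ \emph{blocked} if the two $J'$-neighbours of $z_k$ are the two $J$-neighbours of $u$. Then $z_k$ has new colour $1$, so $z_0\dots z_k$ was a whole chain, and $z_k$ was the unique neighbour of $y$ of colour $3$. So $u$ and $u'$ are not both blocked, and by symmetry we may assume that $u$ is not.

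Let $q_1$ be a $J'$-neighbour of $z_k$ that is not a $J$-neighbour of $u$. Walk along $z_k,q_1,q_2,\dots$ in $J'$ until reaching a vertex of degree other than $2$ or returning to $z_k$. Suppose this takes fewer than $K-D$ steps. If the last vertex has degree at least $3$, recolour it. Then $z_k$ lies on a dead end or a cycle component inside the ball, and we have a break.

It remains to exclude a longer walk. Its inner vertices belong to $J$, as the other entering vertices have degree $1$. The vertices other than $u$ that left $J$ had degree $1$ in $J$. Mark an inner vertex $q_i$ if it is a $J$-neighbour of one of these, or if its degree in $J$ is not $2$. The vertex $q_1$ is marked, because it gained the neighbour $z_k$ and did not lose $u$. Every marked vertex is adjacent to some $z_j$, so there are at most $r(D+1)$ of them. Thus some marked vertex is followed by $L$ unmarked ones. These lie in a thread of $J$ that ends at the marked vertex or at its successor, contradicting that $u$ is typical.
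\end{proof}

Now treat the strands in turn. From each end of a strand, walk along it to the first vertex that has a break and is at distance more than $2K+2$ from $S$ and from all vertices selected so far, and select that vertex. If there is none, walk over the whole strand. At most $2r|S|$ vertices are selected, so at most $\eps n/100$ vertices are ever too close. By Claim~\ref{cl:break}, any six consecutive vertices that we pass include one that is too close or not typical. Hence we pass at most $12\cdot\eps n/50+10r|S|\le\eps n/2$ vertices.

Perform the breaks at all selected vertices. Their balls avoid $S$ and are at distance at least $3$ from each other, so the colouring is proper. A path in colours $1,2$ from $S$ to a vertex outside the balls is now a path of $J$ avoiding the selected vertices. So it ends in $S$ or at a vertex that we passed. As the balls contain at most $\eps n/100$ vertices, the lemma follows.
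\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Fix $\gamma>0$. We show that $\theta(H)$ exceeds the bound~\eqref{eq:lower} by at most $2\gamma n$. If $\sigma(H)>(\frac1r-2\gamma)n$, this follows from the bandwidth theorem. Otherwise let $\gamma'=\gamma/(r+2)$, take $\beta$ from Theorem~\ref{thm:main} for $\gamma'$, and let $N=\lceil5/\beta\rceil$. Start from a colouring that uses colour $r$ exactly $\sigma(H)$ times, and from the set $S_0$ of Lemma~\ref{lem:order}, which has size $o(n)$.

Given $S_j$, put $S=S_j\cup N_H(S_j)$. For $i=1,\dots,r-1$ in turn, apply Lemma~\ref{lem:break} to $S$ and the colours $i,r$, and then add to $S$ all $\{i,r\}$-chains that meet it, together with their neighbours. Let $S_{j+1}$ be the final $S$. Later recolourings avoid $S$, so the chains that we added remain chains. In each of these boundedly many steps we recolour and add $o(n)$ vertices. By Lemma~\ref{lem:order} we obtain a $\beta n$-narrow colouring that uses colour $r$ at most $\sigma(H)+o(n)\le(\frac1r-\gamma)n$ times.

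It remains to find $\gamma'n$ chains of imbalance $1$. Each free vertex is such a chain, so assume that there are fewer than $\gamma'n$ free vertices. Some colour $i$ is used at least $\gamma n$ times more often than $r$. Deleting the free vertices from the $\{i,r\}$-subgraph leaves paths and even cycles, so at least $(\gamma-\gamma')n$ components of imbalance $1$. At most $r\gamma'n$ of them are adjacent to a deleted vertex, and the remaining ones, at least $\gamma'n$, are chains. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Cycles of copies of $F$}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}(a)]
A \emph{segment} is an $r$-coloured $P_j(F)$. By (i), any two segments can be joined through $m_0$ further copies of $F$. Any colouring of one end of $F$ extends to $F$, by permuting colours. So (i) also holds for all $m\ge m_0$, and $\chi(H)=r$ for large $m$.

If $g(F)\ne1$, take a complete $r$-partite graph with all classes of size $n/r\pm2$, two of which differ in size by exactly $1$. It does not contain $H$, and the bandwidth theorem gives the matching upper bound.

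Let $g(F)=1$. By (ii), permuting colours and joining segments, there is a segment $X$ in which, for all $i<r$, no $\{i,r\}$-chain meets both ends. Choose finitely many $r$-coloured cycles $C_j(F)$ for which the differences between the sizes of classes $1$ and $r$ have greatest common divisor $1$. Consider one of them, with difference $a$, and cut it open into a segment $W$ whose ends are coloured alike. Choose segments $P,P'$ such that $Y=PWP'$, and hence also $Y'=PP'$, fits between two copies of $X$.

In the two-way infinite periodic colourings $\cdots XYXY\cdots$ and $\cdots XY'XY'\cdots$, no $\{1,r\}$-chain passes through a copy of $X$. So each such chain lies in a segment $XYX$ or $XY'X$ and avoids its ends. The difference between the colours $1$ and $r$ in one period is a signed sum of imbalances of these chains, and its values for the two colourings differ by $a$. So $a$ is an integer combination of these imbalances. Let $Q$ be a segment, with $q$ copies of $F$ say, that contains $XYX$ and $XY'X$ for each of the chosen cycles.

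Take a colouring of $H$ that uses colour $r$ exactly $\sigma(H)$ times, fix a large $N$, and divide $H$ into arcs of between $N$ and $2N$ copies. In each arc recolour $q+2m_0$ consecutive copies so that the middle ones form $Q$. This changes $O(n/N)$ vertices. All $\{i,r\}$-chains now have bounded order and $H$ has bounded bandwidth, so the colouring is $O(1)$-narrow. Each of the imbalances above occurs in every arc, so it is $\gamma$-coprime for all small $\gamma$. Theorem~\ref{thm:main} gives $\theta(H)\le(1-1/\chicr(H)+O(1/N))n$. As $N$ is arbitrary, this matches~\eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}(b)]
Take a complete tripartite graph with classes $A,B,C$ of sizes $q+1$, $1$ and $2q-3$, and let the ends be two vertices of $A$. Obtain $F$ by attaching a leaf $y$ to the vertex of $B$ and a leaf $z$ to one end. Then $n=3qm$, $\chi(H)=3$ and $\sigma(H)=m$, which gives the stated value of $\chicr(H)$.

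In every $3$-colouring of $H$ the $qm$ vertices from the copies of $A$ have the same colour, and only copies of $y$ can share it. So $H$ is not contained in a complete tripartite graph with one class of size $(q+1)m+1$ and two classes smaller than $qm$.

Conversely, let $m\ge3q$ and consider a $3$-barrier with all classes of size at most $(q+1)m$, and hence at least $(q-2)m$. If it has type~I, fill its largest class with all copies of $A$ and some copies of $y$. In each copy of $F$, place $B$ in one of the other two classes, and place $C$, and $y$ if it is still unplaced, in the other. Reversing these choices one at a time takes the number of vertices in the second class from $m$ to at least $(2q-3)m$ in steps of at most $2q$. The $m$ copies of $z$ may go to either class, so we can reach the exact sizes.

If the barrier has type~II, fill its independent class with all the ends and with further vertices from the copies of $A\cup\{y\}$. The rest of $H$ has components of order at most $3q$, including $m$ isolated vertices, so it can be divided exactly between the two cliques.

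Thus $b_3(H)=n-(q+1)m-1=(\frac23-\frac1{3q})n-1$. As $\frac1{3q}\le\frac1{540}$, Theorem~\ref{thm:top} completes the proof.
\end{proof}

\end{document}
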